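\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\XX}{\mathcal X}
\newcommand{\PP}{\mathcal P}
\newcommand{\Lie}{\mathcal L}
\newcommand{\wt}{\widetilde}
\newcommand{\const}{\mathrm{const}}

\title[Identifying enzymatic networks]{Identifying enzymatic reaction networks\\ from a single time course}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
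Signaling pathways are assembled from enzymatic steps, and few of their species can be measured. Whether the measurements determine the rate constants is usually decided by computer, one model at a time. We give a complete combinatorial answer for a class of mass-action networks of Michaelis--Menten steps that allows feedback, cross-talk, and enzyme sharing. One generic time course determines all rate constants, all initial concentrations, and the network itself among those of no larger size, if and only if every species influences an output and the model has no ``hidden cycle''. In particular, gluing such models preserves identifiability, and any one of the 22 species of the MAPK cascade identifies the whole cascade. The main ingredient is a rigidity theorem for a larger class of networks: generic observable systems with equal outputs differ by an affine change of state. The proofs use Darboux polynomials and the singularities of solutions in complex time.
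\end{abstract}

\maketitle

\section{Introduction}

Many cellular signals are carried by enzymes that bind a protein and release it in modified form. The product of one such step is often the enzyme of another, and different pathways compete for the same kinases and phosphatases. The resulting mass-action models are large and nonlinear. For instance, the MAPK cascade of Huang and Ferrell \cite{HF} has 22 species and 30 rate constants. An experiment may follow only one species, with the initial amounts of the others unknown. The \emph{structural identifiability} problem asks whether such a time course, if free of noise, determines the model.

Gross, Harrington, Meshkat, and Shiu \cite{GHMS} proposed studying large networks through the pieces from which they are built. They showed that identifiability, in a suitably extended sense, survives when two networks are joined by a one-way flow, provided that the upstream model is algebraically observable. Their sharper results concern monomolecular networks. They raised the problems of treating bimolecular signaling networks, such as MESSI systems \cite{MESSI}, and of treating networks glued over complexes or reactions. In both situations the pieces act on each other, so they cannot be identified one after the other.

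Here we solve both problems for \emph{enzymatic networks}, which are built from steps $E+S\rightleftharpoons U\to E+P$ (Definition~\ref{def:enz}). Our main result, Theorem~\ref{thm:main}, says the following.
\begin{quote}\em
An enzymatic model is identifiable from one generic time course if and only if every species has a path to an output and there is no hidden cycle. In that case the time course determines, up to relabeling, the rate constants, the initial concentrations, and the network among all enzymatic networks of no larger size.
\end{quote}
Both conditions are read off from the reactions. Given the first, a hidden cycle can occur only if one measures an enzyme that takes part in a single step. It follows that gluing preserves identifiability (Corollary~\ref{cor:glue}). It also follows that one measured species is enough for a connected network of any size in which every modification can be undone (Corollary~\ref{cor:one}). Linear models behave very differently: one output of an autonomous system $x'=Lx$ with $n$ states carries at most $2n$ numbers.

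Two more general results lie behind this criterion. First, in a bimolecular network a catalytic binding reaction acts as a free input: being able to drive that reaction externally would reveal nothing new about the state (Theorem~\ref{thm:input}). Second, for \emph{binding networks}, which may also contain synthesis, degradation, isomerization, and other first-order reactions, two generic observable systems with equal outputs are related by an affine map (Theorem~\ref{thm:rigid}). The idea common to both is that each binding reaction makes solutions blow up in complex time, and a change of coordinates cannot disguise these singularities.

Section~\ref{sec:back} contains definitions and earlier work. Sections~\ref{sec:darboux}--\ref{sec:iden} treat, in turn, invariant hypersurfaces, observability, rigidity, and identifiability. Section~\ref{sec:disc} lists open directions, and one proof is deferred to the appendix.

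\section{Background}\label{sec:back}

\subsection{Models and identifiability}
Let $N$ be a reaction network with $n$ species, vector of rate constants $\kappa$, and mass-action equations $x'=f(x)$. Throughout, reactant complexes are at most bimolecular. We write $\partial=\sum_i f_i\,\partial/\partial x_i$ for the total derivative on $R:=\Q[\kappa,x]$, and $D_v$ for the derivative along a constant vector $v$.

A \emph{model} $(N,\OO)$ consists of a network and a nonempty list $\OO$ of distinct species, whose concentrations form the \emph{output} $z$. There are no controlled inputs. The \emph{data} of a model are $\theta=(\kappa,x(0))$, and the \emph{size} $|N|$ is the number of coordinates of $\theta$. Numbers are \emph{generic} if they are algebraically independent over $\Q$. Two outputs are \emph{equal} if they agree near time $0$.

\begin{definition}
A model is \emph{locally identifiable} if, for all positive data $\theta$ outside a proper algebraic subset, only finitely many positive data give the same output as $\theta$. It is \emph{globally identifiable up to relabeling} if, moreover, all of these are obtained from $\theta$ by automorphisms of $N$ that fix each output.
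\end{definition}

This is identifiability from a single experiment with unknown initial conditions, as in \cite{HOPY}, restricted to positive data.

\begin{definition}
The \emph{observation field} $\FF$ consists of the elements of $\Q(\kappa,x)$ that are algebraic over $\Q(\kappa)(z,\partial z,\partial^2z,\dots)$. The model is \emph{observable} if $\FF=\Q(\kappa,x)$.
\end{definition}

Thus observability means that the output determines the state, up to finitely many choices, when the rate constants are known. Note that $\partial\FF\subseteq\FF$.

\subsection{Binding networks}
A \emph{catalytic motif} is a subnetwork $A+B\rightleftharpoons U\to C$, where $A,B,U$ are distinct species and the complex $C$ contains neither $B$ nor $U$. We call $A+B\to U$ its \emph{binding reaction} and $U\to C$ its \emph{exit}.

Suppose that all reactions of $N$ with bimolecular reactant have the form $A_r+B_r\to U_r$, with reaction vectors $v_r$ and rate constants $\kappa_r$. Then
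\begin{equation}\label{eq:f}
 f(x)=f_0+Lx+Q(x),\qquad Q(x)=\sum_r\kappa_r\,x_{A_r}x_{B_r}\,v_r .
\end{equation}
The species $A_r,B_r$ are the \emph{binders}. Let $V$ be the smallest $L$-invariant subspace that contains every $v_r$, computed for generic $\kappa$.

\begin{definition}
Such a network is a \emph{binding network} if:
\begin{enumerate}
\item[(B1)] the pairs $\{A_r,B_r\}$ are distinct, the species $U_r$ are distinct, and no $U_r$ is a binder;
\item[(B2)] each $A_r+B_r\to U_r$ is the binding reaction of a catalytic motif whose exit has its reaction vector outside $\operatorname{span}\{v_s\}$;
\item[(B3)] $f$ takes its values in $V$.
\end{enumerate}
\end{definition}

Condition (B3) is a rank condition. It holds automatically if there are no inflows and every monomolecular reactant is some $U_r$, because then the vectors $Lv_r$ span the image of $L$. By (B3), the trajectory stays in the complex affine space $\XX:=x(0)+V$.

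The \emph{binding graph} has the binders as vertices and an edge $\{A_r,B_r\}$, also called $r$, for each binding reaction. Put $\kappa_{ab}=\kappa_r$ if $r=\{a,b\}$, and $\kappa_{ab}=0$ if $a,b$ are not adjacent. A \emph{competitor} of $r$ is a binder outside $r$ that is adjacent to an end of $r$. A binder that is a competitor of no edge is either an end of an isolated edge, or the center of a component that is a star with at least two leaves.

\subsection{Enzymatic networks}

\begin{definition}\label{def:enz}
An \emph{enzymatic network} has two kinds of species, \emph{proteins} and \emph{intermediates}. It is a union of \emph{steps}, one for each intermediate $U_r$:
\[
 E_r+S_r\ \underset{\kappa_r^-}{\overset{\kappa_r}{\rightleftharpoons}}\ U_r\ \xrightarrow{\ \gamma_{rP}\ }\ E_r+P\qquad(P\in\PP_r).
\]
The \emph{enzyme} $E_r$ and the \emph{substrate} $S_r$ are distinct proteins. The set $\PP_r$ is either $\{0\}$ (a \emph{degradation}) or a nonempty set of proteins other than $S_r$ (a \emph{conversion}). We require that the pairs $\{E_r,S_r\}$ be distinct, and that no product $P\in\PP_r$ be adjacent to $S_r$ in the binding graph. In particular, $E_r\notin\PP_r$.
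\end{definition}

A protein may be an enzyme in some steps and a substrate or product in others. Every enzymatic network is a binding network. Indeed, an exit vector is congruent to $e_P-e_{S_r}$ modulo $v_r$ (with $e_0:=0$), and no nonzero vector in $\operatorname{span}\{v_s\}$ is supported on proteins.

\begin{definition}
The \emph{influence graph} of an enzymatic network has edges $E_r\rightleftarrows U_r$, $S_r\rightleftarrows U_r$, and $U_r\to P$ for each protein $P\in\PP_r$. A model is \emph{output connectable} if every species has a directed path to an output. The enzyme $E_r$ is \emph{private} if it occurs in no other step, in any role. A \emph{hidden cycle} is a nonempty set $Z$ of binders such that:
\begin{enumerate}
\item members of $Z$ bind only private enzymes;
\item $\PP_r\subseteq Z$ whenever $S_r\in Z$;
\item neither $S_r$ nor $U_r$ is an output when $S_r\in Z$.
\end{enumerate}
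\end{definition}

\begin{example}\label{ex:futile}
In the futile cycle
\[
 E+S_0\rightleftharpoons U_1\to E+S_1,\qquad F+S_1\rightleftharpoons U_2\to F+S_0,
\]
the influence graph is strongly connected and both enzymes are private. The set $\{S_0,S_1\}$ is a hidden cycle exactly when $\OO\subseteq\{E,F\}$.
\end{example}

\subsection{Related work}
Craciun and Pantea \cite{CP} characterized identifiability when all species are measured. The closest earlier work on partial measurements is by Jeronimo, P\'erez Mill\'an, and Solern\'o \cite{JPS}. For a subclass of enzymatic networks they recover the rate constants from one chosen species in each linkage class, and for multisite phosphorylation and cascades from the final product alone. Their results cover all positive rate constants and bound the number of derivatives needed. However, their definition compares output derivatives as polynomials in the full state. This amounts to many experiments in which the unmeasured initial concentrations are known. In our setting these concentrations are unknown, as is the network, and so we must rule out nonlinear changes of the hidden state. Algorithms such as those of \cite{DGHP,HOPY} handle this for one model at a time.

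Describing equal outputs by a change of state goes back to Vajda, Godfrey, and Rabitz \cite{VGR}, who found the change to be linear in all their examples. Linearity was established for certain homogeneous systems in \cite{PH,VR}. That output connectability implies observability is proved in \cite{GHMS} for monomolecular networks, and was proposed as a rule for biochemical networks in \cite{LSB}.

Several of our tools are classical. Darboux polynomials of individual reaction networks were computed in \cite{FVW}, for example. The eigenvalues in Section~\ref{sec:xi} are a form of Kovalevskaya exponents \cite{Yoshida}, and the Wronskian in Proposition~\ref{prop:dense} is an extactic polynomial \cite{Pereira}. The absence of invariant subvarieties is also used by Jaoui \cite{Jaoui} to restrict algebraic relations between solutions of generic planar vector fields.

\section{Invariant hypersurfaces}\label{sec:darboux}

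In this section we show that the flow of a binding network on $\XX$ preserves no algebraic hypersurface. The computation can be made one motif at a time, however the motifs are glued together.

\subsection{Cofactors and gluing}
A nonzero differential form $\eta$ in $dx_1,\dots,dx_n$ with coefficients in $R$ is \emph{invariant}, with \emph{cofactor} $K\in R$, if its Lie derivative satisfies $\Lie_f\eta=K\eta$. An invariant $0$-form is a \emph{Darboux polynomial}. Recall that factors of Darboux polynomials are Darboux. So are the reduced numerator and denominator of a nonzero rational function $H$ for which $\partial H/H$ is a polynomial.

\begin{lemma}\label{lem:restrict}
A cofactor has the form $K=\sum_i\kappa_iK_i$, summed over all reactions, where $K_i\in\Q[x]$ is a linear form, a constant, or zero according as reaction $i$ has order two, one, or zero. For each subnetwork $N'$, regarded as a network on all $n$ species, $\sum_{i\in N'}\kappa_iK_i$ is the cofactor of an invariant form of $N'$ of the same exterior degree.
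\end{lemma}

\begin{proof}
The operator $\Lie_f$ is homogeneous of degree one in $\kappa$. It is homogeneous of degree zero if $x_j$ and $dx_j$ have degree one and $\kappa_i$ has degree one minus the order of reaction $i$. Comparing highest and lowest components in $\Lie_f\eta=K\eta$ shows that $K$ has the same two degrees, which is the first claim. For the second, expand $\eta$ in the rate constants outside $N'$, and take a nonzero coefficient of a monomial of least total degree.
\end{proof}

\begin{proposition}\label{prop:cofactor}
Let $r$ be the binding reaction $A+B\to U$ of a catalytic motif of $N$. Then $K_r=0$ for every Darboux polynomial of $N$, and $K_r\in\{0,-(x_A+x_B)\}$ for every invariant form.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:restrict} we may assume that $N$ is the motif. Denote its binding, unbinding, and exit constants by $\kappa,\kappa^-,\gamma$. Put $u=x_U$ and $\beta=x_B+u$, and let $k$ be the coefficient of $A$ in the product of the exit. Complete $\beta,u$ to linear coordinates by conserved linear forms $T_1,\dots,T_{n-2}$, where $T_1=x_A+u-(1-k)\beta$. With $\bar x_A=(1-k)\beta-u$ and $x_B=\beta-u$, the equations are
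\[
 \beta'=-\gamma u,\qquad u'=\kappa(T_1+\bar x_A)x_B-(\kappa^-+\gamma)u .
\]
We regard them as a planar system over $\mathbb K=\Q(\kappa,\kappa^-,\gamma,T)$.

Let $F$ be a Darboux polynomial. Without the exit, the derivation is $\psi D_{v_r}$, where $\psi=\kappa x_Ax_B-\kappa^-u$ is irreducible. An irreducible Darboux polynomial of $\psi D_{v_r}$ is proportional to $\psi$ or is killed by $D_{v_r}$. So Lemma~\ref{lem:restrict} gives
\[
 K=-\nu\bigl(\kappa(x_A+x_B)+\kappa^-\bigr)+m\gamma,\qquad \nu\in\mathbb Z_{\ge0},\quad m\in\Q .
\]
Write $F=g(\beta)u^d+(\text{lower powers of }u)$. The coefficient of $u^{d+1}$ in $\partial F=KF$ gives $d\kappa g-\gamma\,dg/d\beta=2\nu\kappa g$. Hence $d=2\nu$ and $g\in\mathbb K$. The highest homogeneous part $F_+$ of $F$ in $(\beta,u)$ satisfies
\[
 \bar x_Ax_B\,\partial F_+/\partial u=-\nu(\bar x_A+x_B)F_+ ,
\]
so $F_+/(\bar x_Ax_B)^\nu$ does not depend on $u$. Comparing coefficients of $u^{2\nu}$ gives $F_+=g\,(\bar x_Ax_B)^\nu$.

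The linearization at the equilibrium $\beta=u=0$ has characteristic polynomial
\[
 \lambda^2+(\kappa T_1+\kappa^-+\gamma)\lambda+\gamma\kappa T_1 .
\]
This is irreducible over $\mathbb K$, being linear in $\kappa^-$ with coprime coefficients. Let $\lambda_1,\lambda_2$ be its roots. The lowest homogeneous part $F_-$ is an eigenfunction of the linearization, so
\[
 -\nu(\kappa T_1+\kappa^-)+m\gamma=n_1\lambda_1+n_2\lambda_2
\]
for nonnegative integers with $n_1+n_2=\deg F_-$. Irreducibility forces $n_1=n_2$, and the coefficient of $\kappa^-$ gives $n_1=\nu$. Thus $F_-=F=F_+$. If $\nu>0$, the factor $x_B$ is a linear eigenfunction defined over $\mathbb K$, which contradicts irreducibility. So $\nu=0$, $F\in\mathbb K$, and $K=0$.

Now let $\eta=\sum_I dT_I\wedge\alpha_I$ be invariant, where the $\alpha_I$ are forms in $d\beta,du$. For $I$ of least size with $\alpha:=\alpha_I\neq0$, the form $\alpha$ is invariant for the planar system with the same cofactor $K$. If $\alpha$ is a function, then $K=0$. The same holds if $\alpha$ is a $1$-form with $\alpha(f)\ne0$, since $\alpha(f)$ is then Darboux. Otherwise $\alpha$ equals $H\,d\beta\wedge du$ or $H\,\iota_f(d\beta\wedge du)$ for a rational function $H$. Then $\partial H=(K-\operatorname{div}f)H$, and the first part gives $K=\operatorname{div}f=-\kappa(x_A+x_B)-\kappa^--\gamma$.
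\end{proof}

\subsection{Expanding along a binding reaction}\label{sec:expand}
Fix a binding reaction $r\colon A+B\to U$ with the following property, which always holds in a binding network:
\begin{itemize}
\item[$(*)$] no other reaction has a bimolecular reactant made up only of species among $A,B,U$.
\end{itemize}
As coordinates we take $\rho=\kappa_rx_U$ and a basis $\zeta$ of the rational linear forms that vanish on $v_r$. Put
\[
 \delta_r:=\partial/\partial\rho=\kappa_r^{-1}D_{v_r}.
\]
By $(*)$, the rate of every other reaction has degree at most one in $\rho$. Therefore $\partial\rho=\rho^2+O(\rho)$ and $\partial\zeta=\rho\,\Theta\zeta+O(1)$, where $\Theta$ is an affine vector field in $\zeta$. It follows that
\begin{equation}\label{eq:lead}
 \partial\bigl(\rho^mg(\zeta)+\cdots\bigr)=\rho^{m+1}(m+\Theta)g+\cdots,
\end{equation}
where dots stand for lower powers of $\rho$.

Reaction $r$ does not contribute to $\partial\zeta$, so $\kappa_r\Theta$ involves only the other rate constants. Its eigenvalues on polynomials, and on polynomial forms, are algebraic over those constants. For generic $\kappa$, the operator $m+\Theta$ is thus injective for all rational $m\ne0$. In other words, \emph{$\partial$ raises every positive degree in $\rho$ by exactly one.} For a binding network, the same statements hold after restriction to $\XX$.

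\begin{proposition}\label{prop:dense}
For a binding network with generic data, no nonconstant $F\in\C[\XX]$ divides $\partial F$, and the trajectory is Zariski dense in $\XX$.
\end{proposition}

\begin{proof}
Let $T$ be a basis, over $\Q(\kappa)$, of the linear forms vanishing on $V$. Put $k=\Q(\kappa,T(x(0)))$. As the data are generic, $k[\XX]$ is the localization of $R$ that inverts the nonzero polynomials in $\kappa$ and $T$, and $x(0)$ is a generic point of $\XX$ over $k$.

Suppose that $F$ exists. By the Nullstellensatz there is one over $\bar k$, and the product of its conjugates is defined over $k$. A prime factor of this product contracts to a $\partial$-stable height-one prime $(P)$ of $R$. So $P$ is a Darboux polynomial that is not constant along $V$. By Lemma~\ref{lem:restrict} and Proposition~\ref{prop:cofactor}, its cofactor $K$ does not depend on $x$. Then \eqref{eq:lead} gives $D_{v_r}P=0$ for all $r$, and hence $\nabla P\cdot(f_0+Lx)=KP$. Applying $D_v$ shows that $D_vP=0$ implies $D_{Lv}P=0$. So $P$ is constant along $V$, a contradiction.

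In particular, the only $\partial$-constants of $\C(\XX)$ are the scalars. Suppose that distinct monomials $m_j$, in affine coordinates on $\XX$ defined over $k$, are linearly dependent along the trajectory. Then $\det(\partial^im_j)\in k[\XX]$ vanishes at $x(0)$, hence identically. By the Wronskian criterion the $m_j$ are linearly dependent over $\C$, which is false.
\end{proof}

\section{Observability}\label{sec:obs}

\subsection{Binding reactions act as inputs}
If an experimenter could add a term $u(t)v_r$ to the equations, then the observation field would become closed under $\delta_r$. The next theorem says that it is closed already.

\begin{theorem}\label{thm:input}
Let $(N,\OO)$ be any model with at most bimolecular reactants. If $r$ is the binding reaction of a catalytic motif and satisfies $(*)$, then $\delta_r\FF\subseteq\FF$.
\end{theorem}

\begin{proof}
If $\delta_r$ kills all the functions $\partial^jz_i$, then it kills $\FF$. So assume that one of them, $G$, has degree $m>0$ in $\rho$.

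Choose a transcendence basis $G_1,\dots,G_l$ of $\FF$ over $\Q(\kappa)$ among these functions. Let $\eta$ be $dG_1\wedge\dots\wedge dG_l$ divided by the greatest common divisor of its coefficients. Then
\[
 \FF=\{H\in\Q(\kappa,x): dH\wedge\eta=0\}.
\]
Since $\partial G_i\in\FF$, we have $\Lie_f\eta=K\eta$ with $K$ rational. As the coefficients of $\eta$ are coprime, $K\in R$. It suffices to show that $\eta$ is unchanged by translations of $\rho$.

Give $\rho$ and $d\rho$ weight one, give $\zeta$ and $d\zeta$ weight zero, and let $\hat\eta$ be the part of $\eta$ of highest weight. By \eqref{eq:lead}, the leading term of $\partial^jG$ is $H_j=\rho^{m+j}g_j(\zeta)$, where the $g_j$ are nonzero and have bounded degree. Taking highest weights gives $dH_j\wedge\hat\eta=0$. A nontrivial relation $\sum_j\alpha_jg_j=0$ over $\Q(\kappa)$ gives $\sum_j\alpha_jH_j\rho^{-j}=0$. So $\rho$ is algebraic over $\Q(\kappa)(H_0,H_1,\dots)$, and $d\rho\wedge\hat\eta=0$. Thus
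\[
 \hat\eta=\rho^e\,d\rho\wedge\eta_0,\qquad e\ge0,
\]
for a form $\eta_0$ in $\zeta$ alone.

The part of $f$ of highest weight is $\rho^2\delta_r+\rho\Theta$. Hence $\Lie_f\eta=K\eta$ yields $\Lie_\Theta\eta_0=(\delta_rK-e-2)\eta_0$. The eigenvalue of $\kappa_r\Theta$ on $\eta_0$ is therefore
\[
 \kappa_r(D_{v_r}K_r-e-2)+\sum_{i\ne r}\kappa_iD_{v_r}K_i .
\]
It is algebraic over the other rate constants, so $D_{v_r}K_r=e+2$. By Proposition~\ref{prop:cofactor} the left side is $0$ or $2$. Hence $e=0$, and $\eta=d\rho\wedge\eta_0+\eta_1$ with $\eta_0,\eta_1$ forms in $\zeta$ alone.
\end{proof}

\subsection{The affine field of a binding reaction}\label{sec:xi}
For an edge $r=\{a,b\}$ of a binding network, consider the derivation $\Xi_r=\delta_r\partial-\partial\delta_r$. It sends affine functions to affine functions, and its linear part is the Jacobian matrix of $Q$ at $v_r/\kappa_r$. Let $j$ run over the competitors of $r$, and put $\lambda_j=(\kappa_{aj}+\kappa_{bj})/\kappa_r$. Modulo constants,
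\begin{equation}\label{eq:xi}
 \Xi_rx_a\equiv x_a+x_b+\sum_j\frac{\kappa_{aj}}{\kappa_r}x_j,\qquad
 \Xi_rx_b\equiv x_a+x_b+\sum_j\frac{\kappa_{bj}}{\kappa_r}x_j,\qquad
 \Xi_rx_j\equiv\lambda_jx_j .
\end{equation}
The other binders are sent to constants, and only binders occur in $Q$. So the nonzero eigenvalues of $\Xi_r$ on affine functions are $2$ and the $\lambda_j$. They are simple and linearly independent over $\Q$. Their eigenfunctions are, respectively,
\begin{equation}\label{eq:eigen}
 \sigma_r=x_a+x_b+\sum_j\frac{\lambda_j}{2-\lambda_j}\,x_j+\const,\qquad \xi_{rj}=x_j+\const .
\end{equation}

\subsection{Enzymatic networks}
Write $u_r=x_{U_r}$, $\gamma_r=\sum_P\gamma_{rP}$, and $\mu_r=\kappa_r^-+\gamma_r$.

\begin{theorem}\label{thm:obs}
Every output connectable enzymatic model is observable.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:input}, $\FF$ is closed under each $\Xi_r$. So, together with an affine function, $\FF$ contains its components in the generalized eigenspaces of $\Xi_r$.

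\smallskip\noindent
\textbf{Claim.} \emph{If $H\in\FF$ is affine and $\delta_rH\ne0$, then $x_i\in\FF$ for all binders $i$ in the component of the binding graph that contains $r$.}
\smallskip

On affine functions $\delta_r\Xi_r=2\delta_r$, so $\delta_r$ kills every generalized eigenspace except that of $\sigma_r$. Hence $\sigma_r\in\FF$. If $r=\{a,b\}$ and $s=\{a,j\}$ are adjacent edges, then $D_{v_s}\sigma_r=-2/(2-\lambda_j)\ne0$. So $\sigma_s\in\FF$ for every edge $s$ of the component.

For such adjacent edges, the coefficient of $x_b$ in $\sigma_s$ is $\beta=\lambda'/(2-\lambda')$, where $\lambda'=(\kappa_r+\kappa_{bj})/\kappa_s$. By \eqref{eq:xi}, the coefficient of $\xi_{rj}$ in the eigenfunction expansion of $\Xi_r\sigma_s$ is
\[
 \frac{\kappa_s+\beta\kappa_{bj}}{\kappa_r}+\lambda_j-\frac{(1+\beta)\lambda_j}{2-\lambda_j}.
\]
This rational function is nonzero: its value at $\kappa_{bj}=0$, $\kappa_s=3\kappa_r$ is $48/5$. Hence $x_j\in\FF$ for all competitors $j$ in the component. The center of a star is then obtained from \eqref{eq:eigen}.

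It remains to treat an isolated edge $r$. Put $\sigma=x_{E_r}+x_{S_r}\in\FF$ and $\Delta=x_{E_r}-x_{S_r}$. For certain constants $\alpha_s$,
\[
 \partial\sigma+\tfrac12\kappa_r\sigma^2=\tfrac12\kappa_r\Delta^2+\sum_s\alpha_su_s .
\]
We have $\Xi_r\Delta=\gamma_r/\kappa_r$, $\Xi_ru_r=-\sigma-\mu_r/\kappa_r$, and $\Xi_ru_s=0$ for $s\ne r$. Applying $\Xi_r$ shows that $\gamma_r\Delta\in\FF$, which proves the Claim.

We now move backward along the influence graph, starting from the outputs. If $u_r\in\FF$, then $x_{E_r},x_{S_r}\in\FF$ by the Claim. Suppose that $x_a\in\FF$ for a protein $a$. The Claim gives $x_b\in\FF$ for every $b$ that binds $a$. So $\FF$ contains
\[
 \partial x_a+x_a\sum_b\kappa_{ab}x_b=\sum_s\alpha_su_s ,
\]
where now the sum is over the edges $U_s\to a$ and all $\alpha_s\ne0$. By the Claim, $x_{E_s},x_{S_s}\in\FF$ for these $s$. Since $\partial u_s=\kappa_sx_{E_s}x_{S_s}-\mu_su_s$, repeated differentiation gives $\sum_s\alpha_s\mu_s^ku_s\in\FF$ for all $k\geq 0$. The $\mu_s$ are distinct, so each of these $u_s$ lies in $\FF$.
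\end{proof}

\section{Rigidity}\label{sec:rigid}

We now compare two binding networks $N$ and $\wt N$, with states $x$ and $y$. Tildes mark objects that belong to $\wt N$. Each network has generic data, but we assume no independence between the two sets of data.

\subsection{Solutions that blow up}
We consider solutions of $\wt N$ in two differential rings:
\begin{enumerate}
\item[(a)] the Puiseux series in a variable $\tau$, with derivation $d/d\tau$ and $\rho:=-1/\tau$;
\item[(b)] the ring $\C[\XX]$, with derivation $\partial$ and the coordinates $(\rho,\zeta)$ of Section~\ref{sec:expand} for some edge $r$ of $N$.
\end{enumerate}
Formula \eqref{eq:lead} holds in both. In case (a) there are no variables $\zeta$, and $\Theta=0$.

\begin{proposition}\label{prop:blowup}
Let $y$ solve $y'=\wt f(y)$ in one of these rings, and suppose that some coordinate has positive degree in $\rho$. Then $y=\rho p+(\text{lower powers of }\rho)$, where $p\ne0$ is a constant vector with $p=\wt Q(p)$. The entries of $p$ lie in the field generated over $\Q$ by the binding constants of $\wt N$.
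\end{proposition}

The proof is in Appendix~\ref{app}. The exits of the motifs now exclude poles.

\begin{lemma}\label{lem:poly}
A Puiseux series solution of $\wt N$ contains no negative power of $\tau$. Consequently, every solution of $\partial y=\wt f(y)$ that is algebraic over $\C(\XX)$ has its coordinates in $\C[\XX]$.
\end{lemma}

\begin{proof}
Suppose that a Puiseux solution has a pole, and let $p$ be as in Proposition~\ref{prop:blowup}. Modulo $\operatorname{span}\{\wt v_s\}$ we have $y'\equiv\wt f_0+\wt Ly$. A derivative has no term in $\tau^{-1}$, so $\wt Lp\in\operatorname{span}\{\wt v_s\}$. The first-order rate constants are algebraically independent over the entries of $p$. Hence every first-order reaction whose reactant is in the support of $p$ has its reaction vector in this span. But $p$ is a nonzero combination of the $\wt v_s$, so its support contains some $\wt U_s$. This contradicts (B2).

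Now let $y$ be algebraic over $\C(\XX)$. Outside some hypersurface $Y\subset\XX$, its branches are holomorphic. By Proposition~\ref{prop:dense}, no component of $Y$ is invariant. So, outside an algebraic set $Y_0$ of codimension at least two in $\XX$, the hypersurface $Y$ is smooth and transverse to $f$. Near a point of $Y\setminus Y_0$, choose holomorphic coordinates $(\tau,\omega)$ with $f=\partial/\partial\tau$ and $Y=\{\tau=0\}$. Each branch of $y$ is a convergent Puiseux series in $\tau$ with coefficients holomorphic in $\omega$. By the first part, it has no negative powers. Uniqueness for differential equations shows that $y(\tau,\omega)$ is the time-$\tau$ flow of $\wt f$ from $y(0,\omega)$, which is holomorphic in $(\tau,\omega)$.

Thus each branch continues analytically along every path in $\XX\setminus Y_0$. This set is simply connected, so $y$ is single-valued and hence rational. It has no poles in codimension one, so it is polynomial.
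\end{proof}

\subsection{Equal outputs imply affine equivalence}

\begin{theorem}\label{thm:rigid}
Let $(N,\OO)$ and $(\wt N,\wt\OO)$ be observable models on binding networks, each with generic data. If their outputs are equal, then $y(t)=\varphi(x(t))$ for an affine isomorphism $\varphi\colon\XX\to\wt\XX$ that carries $f$ to $\wt f$. Moreover, the binding graphs can be identified so that $c_r:=\kappa_r/\wt\kappa_r$ is constant on each component and
\[
 D_{v_r}\varphi=c_r\wt v_r,\qquad y_a=c_rx_a+\const\quad(a\in r).
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:dense}, evaluation along the trajectories embeds $\C[\XX]$ and $\C[\wt\XX]$ in the ring of analytic germs at time $0$. By observability and genericity, both rings are algebraic over $\C(z,z',z'',\dots)$. Lemma~\ref{lem:poly}, applied in both directions, shows that they coincide. So $y=\varphi(x)$ for a polynomial isomorphism $\varphi$ that carries $f$ to $\wt f$.

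\smallskip\noindent
\emph{Step 1: the binding reactions correspond.}
Fix an edge $r$ of $N$. The $y_i$ generate $\C[\XX]$, so one of them involves $\rho$. Proposition~\ref{prop:blowup} gives $\delta_ry=p$, where $p=\wt Q(p)\ne0$ is constant. Then $\Xi_ry=(D_p\wt f)(y)$. So $\Xi_r$ is also affine in the coordinates $y$, and its linear part $\wt M$ is the Jacobian matrix of $\wt Q$ at $p$.

The derivation $\Xi_r$ is locally finite on $\C[\XX]$. Its semisimple part is affine in both coordinate systems, and it has a zero because it is diagonalizable on affine functions. Linearizing at that zero shows that the two linear parts have the same eigenvalues on $V$ and $\wt V$, with multiplicity. Their images lie in $V$ and $\wt V$, so the nonzero eigenvalues of $\wt M$ are exactly $2$ and the $\lambda_j$, each simple.

Let $I$ be the nonempty set of binders in the support of $p$. For $a\in I$, the equation $p=\wt Q(p)$ says that $\sum_b\wt\kappa_{ab}p_b=-1$. So $\wt M_{aa}=1$. The rows of $\wt M$ for the other binders have only diagonal entries, and the columns for non-binders vanish. Hence the eigenvalues of the $I\times I$ block are among those of $\wt M$, and they sum to $|I|$. Linear independence over $\Q$ forces $|I|=2$. Thus $I$ is an edge $s$, and $p=\wt v_s/\wt\kappa_s$. That is, $\delta_r=\wt\delta_s$.

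By symmetry this matches the edges bijectively, and we give matched edges the same name. We then have $D_{v_r}\varphi=c_r\wt v_r$ and $\Xi_r=\wt\Xi_r$. Isolated edges correspond, since they are the edges with no eigenvalue $\lambda_j$.

\smallskip\noindent
\emph{Step 2: the binders correspond, away from isolated edges.}
The ring $\C[\XX]$ is a polynomial ring in $\sigma_r$, the $\xi_{rj}$, and further affine coordinates on which $\Xi_r$ is nilpotent. Since $2$ and the $\lambda_j$ are independent over $\Q$, every eigenfunction with eigenvalue $\lambda_j$ is divisible by $\xi_{rj}$, and every eigenfunction with eigenvalue $2$ is divisible by $\sigma_r$. The same holds for $\wt N$. So the eigenfunctions \eqref{eq:eigen} of the two networks are proportional in pairs. Applying $\delta_r$ gives $\wt\sigma_r=c_r\sigma_r$.

Likewise, for each competitor $j$ there is a competitor $\tilde\jmath$ with $y_{\tilde\jmath}=cx_j+\const$ and $c\neq0$. Applying each $\delta_s$ shows that $j$ and $\tilde\jmath$ lie on the same edges, and that $c=c_s$ for all these edges. A competitor is determined by the edges on which it lies, so we may identify $\tilde\jmath$ with $j$.

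Suppose that $r=\{a,b\}$ lies in a star with center $a$ and at least two leaves. The leaves are competitors, so they are leaves in $\wt N$ too. Those other than $b$ are the competitors of $r$ in both networks. So the component in $\wt N$ is the same star, and we also call its center $a$. For another edge $s=\{a,j\}$ we have $\kappa_s/\kappa_r=\lambda_j=\wt\kappa_s/\wt\kappa_r$, so $c_s=c_r$. Now $\wt\sigma_r=c_r\sigma_r$ gives $y_a=c_rx_a+\const$.

\smallskip\noindent
\emph{Step 3: $\varphi$ is affine.}
The equation $\partial\varphi=\wt f(\varphi)$ reads
\begin{equation}\label{eq:conj}
 d\varphi(x)(f_0+Lx)-\wt f_0-\wt L\varphi(x)=\sum_{r=\{a,b\}}\bigl(\wt\kappa_ry_ay_b-c_r\kappa_rx_ax_b\bigr)\wt v_r ,
\end{equation}
where for now the ends of isolated edges are matched arbitrarily. By Step 2, the terms for non-isolated edges are affine in $x$. The other terms are killed by the linear map
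\[
 \Pi(y)=y+\tfrac12\sum_{r=\{a,b\}\text{ isolated}}(y_a+y_b)\,\wt v_r .
\]
Suppose that $\varphi$ has degree $d\ge2$, with highest homogeneous part $\varphi_d\colon V\to\wt V$. For an isolated edge, $y_a+y_b=c_r\sigma_r+\const$ is affine. Hence $\Pi\varphi_d=\varphi_d$. Applying $\Pi$ to \eqref{eq:conj} and taking terms of degree $d$ gives
\[
 d\varphi_d(x)\,Lx=\Pi\wt L\varphi_d(x)\qquad(x\in V).
\]
Therefore $D_v\varphi_d=0$ implies $D_{Lv}\varphi_d=0$. Step 1 gives $D_{v_r}\varphi_d=0$ for all $r$. So $\varphi_d$ is constant on $V$, a contradiction.

Thus $\varphi$ is affine, and the quadratic part of each term on the right of \eqref{eq:conj} vanishes. For an isolated edge, unique factorization lets us match the ends so that $y_a,y_b$ have linear parts proportional to those of $x_a,x_b$. Evaluating on $v_r$ shows that both factors equal $c_r$.
\end{proof}

\begin{remark}
In particular, the output of a generic observable binding network determines which species bind, that is, the binding graph. It also determines the ratios of the binding constants within each component. No knowledge of the first-order reactions is needed.
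\end{remark}

\section{Identifiability}\label{sec:iden}

\subsection{The criterion}
Call an enzymatic model $(N,\OO)$ \emph{reconstructible} if the following holds for all positive data outside a proper algebraic subset. Whenever an enzymatic model $(\wt N,\wt\OO)$ with $|\wt N|\le|N|$ gives the same output for some positive data, a relabeling of species carries $N$, $\OO$, and the first data to $\wt N$, $\wt\OO$, and the second.

\begin{theorem}\label{thm:main}
For an enzymatic model, the following are equivalent:
\begin{enumerate}
\item it is locally identifiable;
\item it is globally identifiable up to relabeling;
\item it is reconstructible;
\item it is output connectable and has no hidden cycle.
\end{enumerate}
\end{theorem}

The bound on $|\wt N|$ is needed, since an unmeasured private enzyme can be split into two copies with equal rate constants. For output connectable models with generic data it is not needed, as the next result shows.

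\begin{proposition}\label{prop:generic}
Let $(N,\OO)$ and $(\wt N,\wt\OO)$ be output connectable enzymatic models, each with generic positive data, and suppose that the first has no hidden cycle. If the outputs are equal, then the two models and their data differ by a relabeling of species.
\end{proposition}

We use the following coordinates. For a protein $a$, let $w_a=x_a+\sum_{r\ni a}u_r$ be its total concentration, free and bound. Put $\ell_r=\sum_{P\in\PP_r}\gamma_{rP}(e_P-e_{S_r})$, with entries $\ell_{ra}$. The mass-action equations become
\begin{equation}\label{eq:uw}
 u_r'=\kappa_rx_{E_r}x_{S_r}-\mu_ru_r,\qquad w'=\sum_ru_r\ell_r .
\end{equation}
On $\XX$ the $u_r$ vary freely, while $w$ varies independently over $w(0)+\operatorname{span}\{\ell_r\}$. The entry $\ell_{ra}$ equals $-\gamma_r$ if $a=S_r$, is positive if $a\in\PP_r$, and is zero otherwise.

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
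Theorems~\ref{thm:obs} and~\ref{thm:rigid} identify the binding graphs, and hence the intermediates. Each $c_r=\kappa_r/\wt\kappa_r$ is positive.

\smallskip\noindent
\emph{Step 1: the outputs correspond.}
The number $\delta_rx_i$ is $-1/\kappa_r$ if $i\in r$, is $1/\kappa_r$ if $i=U_r$, and is zero otherwise. Compare these numbers for an output of $N$ and the equal output of $\wt N$. An intermediate $U_r$ is paired with $U_r$, and then $c_r=1$. A binder is paired with a binder on the same edges, and $c_r=1$ on those edges. The two cannot be opposite ends of an isolated edge: the difference $\Delta$ in the proof of Theorem~\ref{thm:obs} would then be constant, whereas $\Xi_r\Delta\neq0$. Finally, proteins that bind nothing are paired with one another. By output connectability all such proteins are outputs, so this identifies them.

The two networks now have the same species, and on $\XX$ we have
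\[
 y_a=c_ax_a+h_a,\qquad \wt u_r=c_ru_r+g_r(w).
\]
Here $h_a\in\R$, the $g_r$ are affine, and $c_a=c_r$ for $a\in r$. At every output, the factor $c$ is $1$ and the shift $h_a$ or $g_r$ is zero.

\smallskip\noindent
\emph{Step 2: equations for the shifts.}
Put $G_{rs}=D_{\ell_s}g_r$, and let $r=\{a,b\}$. Substituting into the equation for $\wt u_r'$ gives
\[
 \sum_sG_{rs}u_s=\kappa_r(h_ax_b+h_bx_a)+\wt\kappa_rh_ah_b+c_r(\mu_r-\wt\mu_r)u_r-\wt\mu_rg_r .
\]
Set $u=0$, and then differentiate along $\ell_s$:
\begin{align}
 \wt\mu_rg_r&=\kappa_r(h_aw_b+h_bw_a)+\wt\kappa_rh_ah_b,\label{eq:g}\\
 \wt\mu_rG_{rs}&=\kappa_r(h_a\ell_{sb}+h_b\ell_{sa}).\label{eq:G1}
\end{align}
The coefficient of $u_s$ gives
\begin{equation}\label{eq:G2}
 G_{rs}=\begin{cases}0&\text{if }r\cap s=\emptyset,\\ -\kappa_rh_a&\text{if }r\cap s=\{b\},\\ -\kappa_r(h_a+h_b)+c_r(\mu_r-\wt\mu_r)&\text{if }r=s.\end{cases}
\end{equation}
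For any protein $a$ we have $\wt w_a=c_aw_a+h_a+\sum_{r\ni a}g_r$. So the equation for $\wt w'$ gives
\begin{equation}\label{eq:flow}
 \sum_sg_s\wt\ell_s=0,\qquad c_s\wt\ell_{sa}=c_a\ell_{sa}+\sum_{r\ni a}G_{rs}.
\end{equation}
The first of these implies that $\sum_rG_{rs}\wt\ell_r=0$. Exchanging $N$ and $\wt N$ replaces $h_a$ by $-h_a/c_a$ and, by \eqref{eq:G2}, replaces $G_{rs}$ by $-G_{rs}/c_s^2$. Hence we also have
\begin{equation}\label{eq:circ}
 \sum_rG_{rs}\ell_r=0\qquad\text{for every }s.
\end{equation}

\smallskip\noindent
\emph{Step 3: competitors are not shifted.}
This step does not use the hypothesis on hidden cycles, so we are free to exchange the networks. Let $r=\{a,b\}$ and $s=\{b,k\}$ be distinct edges with $h_a\ne0$. We first show that
\begin{equation}\label{eq:sign}
 h_ah_b<0 .
\end{equation}
After an exchange we may assume that $h_a>0$. As $a\notin s$, equations \eqref{eq:G2} and \eqref{eq:flow} give
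\[
 0\le c_s\wt\ell_{sa}=c_a\ell_{sa}-h_a(\kappa_{ab}+\kappa_{ak}).
\]
So $a$ is a product of $s$ in $N$. Since $a$ binds $b$, Definition~\ref{def:enz} forces $b=E_s$ and $k=S_s$. Then $\ell_{sb}=0$, and \eqref{eq:G1} and \eqref{eq:G2} give $-\wt\mu_rh_a=h_b\ell_{sa}$. So $h_b<0$. This proves \eqref{eq:sign} for every such pair of edges.

Keep $h_a>0$, and consider coordinate $k$ of \eqref{eq:circ}, namely $\sum_qG_{qs}\ell_{qk}=0$. Only three kinds of terms occur.
\begin{itemize}
\item If $q=s$, then $G_{ss}=-\kappa_s\gamma_sh_b/\wt\mu_s>0$ by \eqref{eq:G1}, and $\ell_{sk}<0$.
\item If $q=\{b,j\}\ne s$, then $h_j\ge0$ by \eqref{eq:sign}. So $G_{qs}\le0$, while $\ell_{qk}\ge0$.
\item If $q=\{k,j\}\ne s$ and $h_j\ne0$, then \eqref{eq:sign} gives $h_jh_k<0$ and then $h_kh_b<0$. So $h_j<0$ and $G_{qs}>0$, while $\ell_{qk}\le0$.
\end{itemize}
The sum is therefore negative, a contradiction. Thus $h_a=0$ for every competitor $a$. By \eqref{eq:G2} the matrix $G$ is diagonal, and then $G=0$ by \eqref{eq:circ}.

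\smallskip\noindent
\emph{Step 4: the networks agree.}
Now \eqref{eq:flow} reads $c_s\wt\ell_{sa}=c_a\ell_{sa}$. Comparing signs shows that each step has the same substrate and the same products in both networks. For a conversion, the entries of $\wt\ell_s$ sum to zero, so $\gamma_sc_s=\sum_P\gamma_{sP}c_P$. Assign the value $c_s$ to the species $U_s$. The set of species on which $c$ is largest is then closed under outgoing edges of the influence graph, so it contains an output. The same holds for the smallest value. Hence $c\equiv1$, and the binding and catalytic constants of the two networks agree.

\smallskip\noindent
\emph{Step 5: a nonzero shift gives a hidden cycle.}
Equations \eqref{eq:G1} and \eqref{eq:G2} with $s=r$ give $h_{E_r}=0$ and $\wt\mu_r=\mu_r-\kappa_rh_{S_r}$. Suppose that $h_{S_r}\ne0$. Then $E_r$ binds nothing else, because $S_r$ is not a competitor. By \eqref{eq:G1}, $\ell_{sE_r}=0$ for all $s$. So $E_r$ is private, and $w_{E_r}$ is a positive constant. By \eqref{eq:g}, each $g_r$ is therefore a constant with the same sign as $h_{S_r}$, and is zero if $h_{S_r}=0$.

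Let $Z=\{a:h_a>0\}$. Summing the coordinates in $Z$ of the first equation of \eqref{eq:flow} gives
\[
 \sum_sg_s\sum_{a\in Z}\ell_{sa}=0 .
\]
If $S_s\in Z$, then $g_s>0$ and the inner sum is at most zero. Otherwise $g_s\le0$ and the inner sum is at least zero. So every term vanishes, which means that $\PP_s\subseteq Z$ whenever $S_s\in Z$. Outputs are not shifted, so $Z$ is a hidden cycle unless it is empty. The same argument applies to $\{a:h_a<0\}$. Hence $h=0$, $g=0$, and $\wt\mu=\mu$, so all the data agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implications $(3)\Rightarrow(2)\Rightarrow(1)$ are immediate.

\smallskip\noindent
$(1)\Rightarrow(4)$. The species that have a path to an output satisfy a closed system of equations. The initial concentration of any other species does not affect the output. So (1) implies output connectability.

Suppose that there is a hidden cycle, and let $Z$ be a minimal one. Then the digraph of conversions $S_r\to P$ on $Z$ is strongly connected. For small $h\in\R^Z$ and each step with $S_r\in Z$, put
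\[
 \wt\kappa_r^-=\kappa_r^--\kappa_rh_{S_r},\qquad g_r=\frac{\kappa_rw_{E_r}h_{S_r}}{\mu_r-\kappa_rh_{S_r}} .
\]
Here $w_{E_r}$ is a positive constant. Suppose that $\sum_rg_r\ell_r=0$. Substitution in \eqref{eq:uw} shows that replacing $x_a$ by $x_a+h_a$ and $u_r$ by $u_r+g_r$, with all other concentrations unchanged, gives a solution for the new unbinding constants. Its output is the same.

The map $h\mapsto\sum_rg_r\ell_r$ takes values in the hyperplane of $\R^Z$ on which the coordinates sum to zero. Up to sign, its derivative at $0$ is the Laplacian of a strongly connected weighted digraph, which has rank $|Z|-1$. So its zero set contains a curve through $0$. Thus (1) fails.

\smallskip\noindent
$(4)\Rightarrow(3)$. The Taylor coefficients of the output are polynomials in the data over $\Q$. By the Hilbert basis theorem, equality of the outputs of two given models is decided by finitely many of them. Let $\Psi$ be such a finite list for $(N,\OO)$ compared with itself, and let $\theta$ be generic and positive.

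We claim that $d\Psi$ has rank $|N|$ at $\theta$. If not, then near $\theta$ the fiber of $\Psi$ is a connected analytic manifold of positive dimension. A nonzero polynomial over $\Q$ does not vanish at $\theta$, so its zeros have measure zero in this manifold. The fiber therefore contains infinitely many generic positive points, contrary to Proposition~\ref{prop:generic}. Hence $\Q(\Psi(\theta))$ has transcendence degree $|N|$.

Suppose that $(\wt N,\wt\OO)$, with $|\wt N|\le|N|$ and positive data $\wt\theta$, gives the same output. Then $\Q(\Psi(\theta))\subseteq\Q(\wt\theta)$. So $\wt\theta$ is generic, and each of its coordinates affects the output. In particular, $(\wt N,\wt\OO)$ is output connectable, and Proposition~\ref{prop:generic} applies.

Finally, there are finitely many models of size at most $|N|$, up to relabeling. By the Tarski--Seidenberg theorem, the positive $\theta$ for which reconstruction fails form a semialgebraic set defined over $\Q$. This set contains no generic point, so it lies in a proper algebraic subset.
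\end{proof}

\subsection{Gluing networks}
The next result covers gluing over shared species, complexes, or reactions, in the sense of \cite{GHMS}. The two pieces may act on each other.

\begin{corollary}\label{cor:glue}
Let $N_1$, $N_2$, and $N_1\cup N_2$ be enzymatic networks. If $(N_1,\OO_1)$ and $(N_2,\OO_2)$ are locally identifiable, then $(N_1\cup N_2,\OO_1\cup\OO_2)$ is reconstructible.
\end{corollary}

\begin{proof}
The union is output connectable. Suppose that it has a hidden cycle $Z$, and that the set $Z_i$ of members of $Z$ occurring in $N_i$ is nonempty. These proteins are not outputs, so they are binders in $N_i$ by output connectability. The three defining conditions pass to $Z_i$. So $Z_i$ is a hidden cycle of $(N_i,\OO_i)$, contrary to Theorem~\ref{thm:main}.
\end{proof}

Often the second piece needs no output of its own.

\begin{corollary}\label{cor:one}
Let $N$ be an enzymatic network whose influence graph is weakly connected. Suppose that for every conversion $S\to P$, some sequence of conversions leads from $P$ back to $S$. Then $N$ is reconstructible from any single species that is not a private enzyme.
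\end{corollary}

\begin{proof}
The hypotheses make the influence graph strongly connected. A hidden cycle, together with its intermediates and their private enzymes, is closed under outgoing edges. This set would contain the output, which could then only be a private enzyme.
\end{proof}

\begin{example}
Sequential distributive phosphorylation with at least two sites has no private enzyme. It is therefore reconstructible from any one of its species.
\end{example}

\begin{example}
The futile cycle of Example~\ref{ex:futile} is reconstructible from any one of $S_0,S_1,U_1,U_2$. It is not identifiable from $E$ and $F$, even if both are measured. This cycle is the first layer of the MAPK cascade \cite{HF}, where $S_1$ is also the kinase of the second layer. The cascade has a strongly connected influence graph. Its only protein that binds only private enzymes is $S_0$, so it has no hidden cycle. Thus any one of its 22 species, including $E$, determines all 30 rate constants and all 22 initial concentrations. Gluing can therefore create identifiability, and decomposing can destroy it.
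\end{example}

\section{Discussion}\label{sec:disc}

For enzymatic networks, local identifiability, global identifiability up to relabeling, and recovery of the network coincide, and a graph condition decides them. These statements concern exact measurements and generic data. They say nothing about the accuracy with which a rate constant far from the output can be estimated from noisy measurements.

Some networks of biological interest remain outside our criterion. For binding networks with further first-order reactions, Theorem~\ref{thm:rigid} reduces the comparison of generic observable systems to affine maps, but we have not classified those maps. That problem resembles identifiability of linear compartmental models. For networks with homodimers, dead-end complexes, or intermediates that bind again, Theorem~\ref{thm:input} still applies to each catalytic motif satisfying $(*)$. Extending rigidity to them calls for a broader version of Proposition~\ref{prop:blowup} and of the cofactor computation.

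\appendix
\section{Proof of Proposition~\ref{prop:blowup}}\label{app}

Genericity of the binding constants enters through the following lemma.

\begin{lemma}\label{lem:W}
Let $W$ be the weighted adjacency matrix of a simple graph on a set $I$, with generic weights and no isolated vertices. Let $p\in(\C\setminus\{0\})^I$ and $q\in\ker W$. If $(Wp)_a$ has the same value for all $a$ in the support of $q$, then $q=0$.
\end{lemma}

\begin{proof}
Rescale $p$ so that the common value is $0$ or $1$. Given an edge $\{a,b\}$, choose a derivation $\varepsilon$ of the field $\C$ that sends its weight to $1$ and the other weights to $0$. Then
\[
 0=\sum_iq_i\,\varepsilon\bigl((Wp)_i\bigr)=q^T(\varepsilon W)p+q^TW(\varepsilon p)=q_ap_b+q_bp_a .
\]
So $q_a/p_a=-q_b/p_b$ on every edge. If $q\ne0$, then $q$ is nowhere zero on some component, and that component is bipartite. The restriction of $q$ to one side of the bipartition, extended by zero, also satisfies the hypotheses. It violates the displayed identity.
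\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:blowup}]
All reactions and rate constants below belong to $\wt N$, so we omit the tildes. Degree means degree in $\rho$. Let $m>0$ be the largest degree of a coordinate of $y$.

For each edge $s=\{a,b\}$, condition (B1) shows that $\kappa_sy_ay_b$ equals $y_{U_s}'$ plus an affine function of $y$. So $\deg y_a+\deg y_b\le m+1$. By \eqref{eq:lead}, some $y_i'$ has degree $m+1$, so equality holds for some edge. In particular $m\ge1$. Let $\Gamma$ be the graph formed by the edges for which equality holds, with vertex set $I$ and weighted adjacency matrix $W$. For $a\in I$, let $g_a(\zeta)\neq0$ be the leading coefficient of $y_a$.

The terms of degree $m+1$ in the equation for $y_a'$ give
\[
 g_a\,(Wg)_a=\begin{cases}-(m+\Theta)g_a&\text{if }\deg y_a=m,\\ 0&\text{if }\deg y_a<m.\end{cases}
\]
In the first case $g_a$ divides $\Theta g_a$. Since $\Theta$ does not raise degrees in $\zeta$, there is a scalar $\nu_a$ with
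\[
 \Theta g_a=\nu_ag_a,\qquad (Wg)_a=-(m+\nu_a).
\]
For $\nu\in\C$, let $I_\nu$ be the set of $a\in I$ with $\deg y_a=m$ and $\nu_a=\nu$. Let $g^\nu$ be the restriction of $g$ to $I_\nu$, extended by zero. We apply Lemma~\ref{lem:W} after evaluating at a point $\zeta$ where no $g_a$ vanishes. As $Wg$ is constant on $I_\nu$, the lemma gives
\begin{equation}\label{eq:empty}
 Wg^\nu=0\quad\Longrightarrow\quad I_\nu=\emptyset .
\end{equation}

Suppose that $m>1$. A neighbor $b$ of $I_\nu$ in $\Gamma$ has $\deg y_b=1<m$, so $(Wg)_b=0$. All neighbors $a$ of $b$ in $\Gamma$ have $\deg y_a=m$. Eigenfunctions of $\Theta$ with distinct eigenvalues are linearly independent, so $(Wg^\nu)_b=0$. Thus $Wg^\nu=0$, and every $I_\nu$ is empty. But then $Wg=0$, and Lemma~\ref{lem:W} with $q=g$ gives a contradiction.

Hence $m=1$, and $\deg y_a=1$ for all $a\in I$. The vector $Wg$ is then constant in $\zeta$. So $Wg^\nu=0$ for $\nu\ne0$, and \eqref{eq:empty} shows that all $\nu_a$ are zero. That is, $Wg=-\mathbf 1$. By Lemma~\ref{lem:W}, the matrix $W$ is invertible. So $g=-W^{-1}\mathbf 1$ is constant, and its entries are rational functions of the binding constants.

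Finally, let $p(\zeta)$ be the coefficient of $\rho$ in $y$. The terms of degree two in $y'=f(y)$ give
\[
 (1+\Theta)p=Q(p)=\sum_{s=\{a,b\}\in\Gamma}\kappa_sg_ag_bv_s .
\]
The right side is constant, and $1+\Theta$ is injective and fixes constants. Hence $p$ equals the right side, and it has all the stated properties.
\end{proof}

\end{document}
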